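\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Algebraic separatrices via a B\'ezout inequality]{Algebraic separatrices for non-dicritical foliations via a B\'ezout inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pereira's theorem that a non-dicritical codimension one foliation on $\PP^n$, $n\ge 4$, has an invariant algebraic hypersurface. A degree computation on a fibred surface and one auxiliary polynomial replace both the separatrix theorems of Cano--Cerveau and Cano--Mattei and the continuation theorem for analytic subvarieties.
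\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A conjecture of Brunella predicts that a codimension one foliation on $\PP^n$, $n\ge 3$, with no invariant algebraic hypersurface is subfoliated by algebraic varieties of codimension two. Pereira \cite{P} settled the non-dicritical case for $n\ge 4$.

\begin{THM}[Pereira]\label{THM:A}
Every non-dicritical codimension one foliation on $\PP^n$, $n\ge 4$, has an invariant algebraic hypersurface.
\end{THM}

His proof starts from a codimension two component of the singular set and a germ of integral curve through one of its points. The curve is first extended to an invariant analytic hypersurface in a neighborhood of the whole component. This step comes from the work of Cano--Cerveau \cite{CC} and Cano--Mattei \cite{CM}, and rests on the reduction of singularities of foliations in dimension three. The hypersurface is then shown to be algebraic by an extension of Rossi's continuation theorem \cite{R}, proved with the Hilbert scheme.

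The purpose of this note is to prove Theorem \ref{THM:A} without either step. From foliation theory we quote only the two classical results that supply the component and the curve, see \S\ref{S:classical}. From analytic geometry we use standard facts, the deepest being the desingularization of surfaces.

\subsection{Existence of algebraic separatrices}
We will obtain Theorem \ref{THM:A} from the following more precise statement.

\begin{THM}\label{THM:B}
Let $\F$ be a non-dicritical codimension one foliation on $\PP^n$, and let $p$ be a smooth point of an irreducible projective surface $S\subset\sing(\F)$. If a holomorphic germ $\gamma:(\C,0)\to(\PP^n,p)$ is tangent to $\F$ and its image is not contained in $\sing(\F)$, then its image lies in an invariant algebraic hypersurface.
\end{THM}

\subsection{A B\'ezout inequality for leaves}
Near a point $y\notin\sing(\F)$, the foliation has a submersive first integral $h$ with $h(y)=0$. Given a reduced curve $C\subset\PP^n$ with normalization $\nu$, its intersection multiplicity with the local leaf $\{h=0\}$ is
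\[
 i_y(C,\F)=\sum_{\nu(q)=y}\ord_q(h\circ\nu).
\]
Our main tool bounds this number for curves that degenerate into the singular set. The bound is the one B\'ezout's theorem would give if the leaf were a hypersurface of degree $\deg\F+2$. Throughout, $\Delta=\{t\in\C: |t|<2\}$, and \emph{general $t$} means every $t$ outside a countable subset of $\Delta$.

\begin{THM}\label{THM:C}
Let $\F$ be a non-dicritical codimension one foliation of degree $d$ on $\PP^n$. Let $\gamma:\Delta\to\PP^n$ be a holomorphic map tangent to $\F$, with image not contained in $\sing(\F)$. Let $Z\subset\PP^n\times\Delta$ be an irreducible closed analytic surface containing the graph of $\gamma$, with reduced fibres $Z_t\subset\PP^n$. If $Z_0\subset\sing(\F)$ and the projection $Z\to\PP^n$ is not tangent to $\F$, then
\[
 i_{\gamma(t)}(Z_t,\F)\le (d+2)\deg Z_t\qquad\text{for general } t.
\]
\end{THM}

Theorem \ref{THM:B} follows by counting constants. There are polynomials of degree $m$ whose restriction to the local leaf vanishes at $\gamma(t)$ to order about $m^{n/(n-1)}$. Unless they vanish on the leaf, they cut out curves on a moving copy of $S$ that violate Theorem \ref{THM:C}.

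\subsection{Relation to earlier work}
The choice of the initial curve and the idea of moving $S$ by projective automorphisms are taken from \cite{P}. Proving algebraicity by playing an auxiliary polynomial against a linear bound on vanishing orders is a classical method; see Bost \cite[Section 2]{Bost}. Lemma \ref{L:invariant} is a variant of one implication among the characterizations of dicritical foliations in \cite[Section 2.1]{CM}; see also \cite[Lemma 4.3]{PS}. Lemma \ref{L:degree} is a form of the standard formula for the degree of the normal bundle of a foliation on an invariant curve \cite[Chapter 2]{B}. We prove both lemmas directly. To our knowledge, Theorem \ref{THM:C} and its use in place of a construction of analytic separatrices are new.

\subsection{Structure of the paper}
Section \ref{S:nd} fixes the terminology and proves the one property of non-dicritical foliations that we need. Theorem \ref{THM:C} is proved in Section \ref{S:bezout}, and Theorems \ref{THM:B} and \ref{THM:A} in Section \ref{S:proofs}.

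\section{Invariant curves and non-dicritical foliations}\label{S:nd}

\subsection{Terminology}\label{S:term}
A codimension one foliation $\F$ of degree $d$ on $\PP^n$ is given by an integrable form $\omega\in H^0(\PP^n,\Omega^1_{\PP^n}(d+2))$ whose zero set $\sing(\F)$ has codimension at least two. A map or a subvariety is \emph{tangent} to $\F$ if $\omega$ pulls back to zero on its smooth locus. A hypersurface tangent to $\F$ is called \emph{invariant}.

Let $\eta$ be a nonzero holomorphic $1$-form, with values in a line bundle, on a smooth connected surface. Let $D$ be its divisor of zeros. An irreducible curve $E$ is \emph{invariant by $\eta$} if the quotient of $\eta$ by a local equation of $D$ pulls back to zero on $E$. We will use the following criterion twice.
\begin{enumerate}
\item[$(*)$] If, near some point of $E$, the form $\eta$ is a multiple of $d\varphi$ for a holomorphic function $\varphi$ vanishing on $E$, then $E$ is invariant by $\eta$.
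\end{enumerate}
Indeed, at a nearby general point of $E$ we have $\varphi=s^j$ for a reduced equation $s$ of $E$, so the quotient in question is a unit times $ds$.

\subsection{Jouanolou and Camacho--Sad}\label{S:classical}
These are the two results we quote.

\begin{thm}[{\cite[Proposition 2.6, p.~95]{J}}]\label{T:J}
If $\F$ is a codimension one foliation on $\PP^n$, $n\ge2$, then $\dim\sing(\F)=n-2$.
\end{thm}

\begin{thm}[\cite{CS}]\label{T:CS}
For every germ of holomorphic $1$-form $\eta$ on $(\C^2,0)$ there is a non-constant holomorphic germ $\gamma:(\C,0)\to(\C^2,0)$ with $\gamma^*\eta=0$.
\end{thm}

Theorem \ref{T:CS} is usually stated for forms with an isolated zero. It is clear when $\eta=0$ or $\eta(0)\neq0$, and the general case follows on dividing $\eta$ by the common factor of its coefficients.

\subsection{Dicritical foliations}
We use the same definition as \cite{P}, which comes from \cite{CM}.

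\begin{dfn}\label{D:nd}
A foliation is non-dicritical if the following holds for its germ at every point. In any finite sequence of blow-ups along smooth centers tangent to the successive transforms of the foliation, the last exceptional divisor is invariant.
\end{dfn}

Centers contained in the singular set are tangent to the foliation, and invariance can be checked locally. So if $\F$ is non-dicritical on $\PP^n$ and we repeatedly blow up points or smooth curves in the singular sets of its transforms, each new exceptional divisor is invariant.

\begin{lemma}\label{L:invariant}
Let $\F$ be a non-dicritical foliation on $\PP^n$ defined by $\omega$. Let $f:Y\to\PP^n$ be a holomorphic map from a smooth connected surface, with $f^*\omega\neq0$. Then every compact irreducible curve $E\subset Y$ with $f(E)\subset\sing(\F)$ is invariant by $f^*\omega$.
\end{lemma}

\begin{proof}
We blow up the image of $E$ until it leaves the singular set. Suppose that blow-ups $\PP^n=X_0\leftarrow\cdots\leftarrow X_i$, with centers lying over $\sing(\F)$, have been constructed. Let $\omega_i$ define the transform $\F_i$ of $\F$ and have no divisorial zeros. Since $f(Y)\not\subset\sing(\F)$, the map $f$ lifts to a meromorphic map $f_i:Y\dashrightarrow X_i$, holomorphic outside a discrete set. As $X_i$ is projective, $f_i$ induces a holomorphic map on the normalization of $E$. Its image $E_i$ is a point or an irreducible projective curve. Let $k_i\ge0$ be the vanishing order of $f_i^*\omega_i$ along $E$.

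As long as $E_i\subset\sing(\F_i)$, we continue as follows.
\begin{enumerate}
\item If $E_i$ is a singular curve, blow up one of its singular points. Then $E_{i+1}$ is the strict transform of $E_i$, it lies in $\sing(\F_{i+1})$, and $k_{i+1}=k_i$. This can happen only finitely many times in a row.
\item If $E_i$ is a point or a smooth curve, blow up $E_i$. The pull-back of $\omega_i$ vanishes on the exceptional divisor, which contains $E_{i+1}$. Since $\omega_{i+1}$ is obtained by dividing by a positive power of an equation of that divisor, $k_{i+1}<k_i$.
\end{enumerate}
The process therefore stops, right after a step of type (2), with $E_r\not\subset\sing(\F_r)$. The last exceptional divisor contains $E_r$ and is invariant. At a general point $q\in E$ the map $f_r$ is holomorphic and $f_r(q)\notin\sing(\F_r)$. Near $f_r(q)$, the foliation $\F_r$ thus has a submersive first integral $h$ vanishing on the exceptional divisor. Now apply $(*)$ to $\varphi=h\circ f_r$.
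\end{proof}

\section{A B\'ezout inequality for leaves}\label{S:bezout}

\subsection{Surfaces with an invariant fibre}
Let $\tau:Y\to\Delta$ be a proper surjective holomorphic map from a smooth connected surface, and write $Y_t$ for the divisor $\tau^*(t)$. The fibres are homologous, so the degree of a line bundle on $Y_t$ does not depend on $t$.

\begin{lemma}\label{L:degree}
Let $N$ be a line bundle on $Y$, and let $\eta$ be a nonzero section of $\Omega^1_Y\otimes N$ with divisor of zeros $D$. Let $R$ be a reduced divisor that contains $\tau^{-1}(0)$ and has simple normal crossings near it. If all components of $R$ are invariant by $\eta$, then
\[
 (D+R)\cdot Y_t\le N\cdot Y_t\qquad\text{for every } t\in\Delta.
\]
\end{lemma}

\begin{proof}
Let $E$ be a component of $Y_0$. Near a point of $E$, choose coordinates with $E=\{u=0\}$ and with $R$ equal to $\{u=0\}$ or $\{uv=0\}$. By invariance, the quotient of $\eta$ by an equation of $D$ is, respectively,
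\[
 u\Big(a\,\frac{du}{u}+b\,dv\Big)\qquad\text{or}\qquad
 uv\Big(a\,\frac{du}{u}+b\,\frac{dv}{v}\Big),
\]
with $a$ and $b$ holomorphic. This quotient is not divisible by $u$, so $a|_E\not\equiv0$.

Thus, near $Y_0$, the form $\eta$ defines a section of $\Omega^1_Y(\log R)\otimes N(-D-R)$, whose residue along $E$ is a nonzero holomorphic section of $N(-D-R)|_E$. Hence $(N-D-R)\cdot E\ge0$. Summing over the components of $Y_0$ with their multiplicities gives the inequality for $t=0$, and so for every $t$.
\end{proof}

\subsection{Curves degenerating into the singular set (Proof of Theorem \ref{THM:C})}
By the desingularization of surfaces \cite[Section III.6]{BHPV}, there is a proper bimeromorphic holomorphic map $(f,\tau):Y\to Z\subset\PP^n\times\Delta$ with $Y$ smooth and connected. By assumption $f^*\omega\ne0$. Let $D$ be its divisor of zeros.

Let $\Sigma$ be the union of those irreducible components of $\{q\in Y: f(q)=\gamma(\tau(q))\}$ on which $\tau$ is not constant. They are curves, and each maps onto $\Delta$ because $\tau$ is proper. Put $R=\Sigma\cup\tau^{-1}(0)$. After finitely many blow-ups of points over $t=0$, we may assume that $R$ has simple normal crossings near $\tau^{-1}(0)$ \cite[Section II.7]{BHPV}.

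The components of $\tau^{-1}(0)$ are mapped into $Z_0\subset\sing(\F)$, so they are invariant by Lemma \ref{L:invariant}. Next, let $q\in\Sigma$ be a point with $\tau(q)\neq0$ and $f(q)\notin\sing(\F)$. Every component of $\Sigma$ has such points. Let $h$ be a submersive first integral of $\F$ vanishing at $f(q)$. Since $\gamma$ is tangent to $\F$, we have $h\circ\gamma=0$ near $\tau(q)$. So, near $q$, the function $h\circ f$ vanishes on $\Sigma$, and $f^*\omega$ is a unit times $d(h\circ f)$. By $(*)$, the components of $\Sigma$ are invariant too.

Moreover, for all but countably many $q\in\Sigma$ we can write $h\circ f=s^j$ near $q$, where $s$ is a local coordinate defining $\Sigma$. Then $f^*\omega$ is a unit times $s^{j-1}ds$, and therefore
\begin{equation}\label{E:local}
 D+R=\operatorname{div}(h\circ f)\quad\text{near } q.
\end{equation}

For general $t$, the fibre $Y_t$ is smooth, it has no component in common with $D+R$, and $f:Y_t\to Z_t$ is the normalization. Also, every point of $Y_t$ over $\gamma(t)$ is then a point of $\Sigma$ where \eqref{E:local} holds. Since $D+R$ is effective, Lemma \ref{L:degree} with $N=f^*\mathcal O_{\PP^n}(d+2)$ gives
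\[
 i_{\gamma(t)}(Z_t,\F)\le (D+R)\cdot Y_t\le N\cdot Y_t=(d+2)\deg Z_t ,
\]
as required. \qed

\section{Algebraic separatrices}\label{S:proofs}

\subsection{An auxiliary polynomial (Proof of Theorem \ref{THM:B})}
Take an affine chart $\C^n$ with origin $p$, in which $\omega=\sum a_i\,dz_i$ with polynomial coefficients. After rescaling the parameter and renumbering the coordinates, we may assume that $\gamma$ maps $\Delta$ to $\C^n$ and that $a_n$ does not vanish at $x=\gamma(1)$. Let $h$ be a submersive first integral near $x$ with $h(x)=0$, and put $L=\{h=0\}$. Then $\gamma(t)\in L$ for $t$ near $1$.

It suffices to find a nonzero polynomial vanishing on the germ $(L,x)$. One of its irreducible factors then defines an invariant hypersurface, which contains $\gamma(t)$ for $t$ near $1$ and hence for all $t$.

\smallskip
\noindent\emph{The polynomial.} Let $d$ be the degree of $\F$ and put $\delta=(d+2)\deg S$. Fix $m$ so large that
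\[
 \binom{m+n}{n}>\binom{\delta m+n-1}{n-1}.
\]
This is possible because the two sides have degrees $n$ and $n-1$ in $m$. Near $x$, the functions $z_1,\dots,z_{n-1}$ are coordinates on $L$. The corresponding partial derivatives are the restrictions of the rational vector fields $\xi_i=\partial_{z_i}-(a_i/a_n)\partial_{z_n}$. Consider the equations
\[
 (\xi_1^{\alpha_1}\cdots\xi_{n-1}^{\alpha_{n-1}}P)(\gamma(t))=0,
 \qquad \alpha_1+\dots+\alpha_{n-1}\le\delta m,
\]
for a polynomial $P$ of degree at most $m$. After multiplication by a power of $a_n(\gamma(t))$, they form a homogeneous linear system over the integral domain $\mathcal O(\Delta)$, with more unknowns than equations. So there is a nonzero solution $P_t$ whose coefficients are holomorphic in $t\in\Delta$. Dividing by a power of $t-1$, we may assume that $P_1\ne0$. By construction,
\begin{equation}\label{E:order}
 \ord_{\gamma(t)}(P_t|_L)>\delta m\qquad\text{for } t \text{ near } 1.
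\end{equation}
We claim that $P_1$ vanishes on $(L,x)$. Suppose that it does not.

\smallskip
\noindent\emph{The curves.} Choose a vector $v\in T_xL$ at which the lowest order homogeneous term of $P_1|_L$ at $x$ is nonzero, and a vector $w\notin T_xL$. Every invertible complex matrix is an exponential, so there is a matrix $A$ with $e^A(T_pS)=\C v+\C w$. Let $S_t\subset\PP^n$ be the image of $S$ under the automorphism
\[
 z\longmapsto e^{tA}z+\gamma(t).
\]
Then $S_0=S$, and $S_t$ is smooth at $\gamma(t)$. For $t$ near $1$ it is transverse to $L$ there, so $\ell_t=S_t\cap L$ is a smooth germ of curve at $\gamma(t)$. Since $\ell_1$ is tangent to $v$, the point $x$ is an isolated zero of $P_1|_{\ell_1}$.

Regard $P_t$ as a section of $\mathcal O_{\PP^n}(m)$. On the irreducible threefold $\{(z,t):z\in S_t\}\simeq S\times\Delta$, its zero set has pure dimension two and contains the graph of $\gamma$. Let $Z^1,\dots,Z^k$ be the irreducible components containing the graph. The threefold is smooth along the graph, so $P_t$ has a well-defined vanishing order $\mu_j$ along $Z^j$.

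Each $Z^j$ satisfies the hypotheses of Theorem \ref{THM:C}. Indeed, $Z^j_0\subset S\subset\sing(\F)$. If $Z^j\to\PP^n$ were tangent to $\F$, then $h$ would vanish on $Z^j$ near $(x,1)$. The curve $Z^j_1$, which passes through $x$, would then be contained near $x$ in $\ell_1\cap\{P_1=0\}=\{x\}$. This is impossible.

\smallskip
\noindent\emph{The contradiction.} The other components of the zero set meet the graph in a countable set, and the general fibre of $Z^j\to\Delta$ is generically reduced. Hence, for general $t$, the cycle cut out on $S_t$ by $P_t$ is the sum of $\sum_j\mu_jZ^j_t$ and an effective cycle missing $\gamma(t)$. Its total degree is $m\deg S$. For general $t$ near $1$, we compute in two ways its intersection multiplicity with $\ell_t$ on the smooth surface germ $(S_t,\gamma(t))$, and apply Theorem \ref{THM:C}:
\[
 \ord_{\gamma(t)}(P_t|_{\ell_t})
 =\sum_j\mu_j\, i_{\gamma(t)}(Z^j_t,\F)
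 \le(d+2)\sum_j\mu_j\deg Z^j_t
 \le\delta m .
\]
Since $\ell_t\subset L$, this contradicts \eqref{E:order}. \qed

\subsection{Existence of algebraic separatrices (Proof of Theorem \ref{THM:A})}
Since $n\ge4$, Theorem \ref{T:J} shows that $\sing(\F)$ contains an irreducible projective surface $S$. Let $p$ be a smooth point of $S$. As $\sing(\F)$ has codimension two, a general plane $\Pi$ through $p$ meets it in a finite set. Theorem \ref{T:CS}, applied to the pull-back of $\omega$ to $\Pi$, gives a non-constant germ $\gamma:(\C,0)\to(\Pi,p)$ tangent to $\F$. Its image is infinite, so it is not contained in $\sing(\F)$. Theorem \ref{THM:B} now provides an invariant algebraic hypersurface. \qed

\subsection{Scope of the argument}
The second main theorem of \cite{P} gives a criterion for a non-dicritical foliation on $\PP^n$, $n\ge4$, to be logarithmic. Its proof needs the following fact: on a general plane, every separatrix through a point of $\sing(\F)$ lies in an $\F$-invariant algebraic hypersurface. This is also a case of Theorem \ref{THM:B}. A general plane meets $\sing(\F)$ in finitely many smooth points of its codimension two components, and each of them is a smooth point of some surface $S\subset\sing(\F)$.

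Non-dicriticalness was used only through Lemma \ref{L:invariant}, and the assumption $n\ge4$ only to find the surface $S$. On $\PP^3$ the singular set contains no surface, and the argument does not give the analogue of Theorem \ref{THM:A}.

\end{document}
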